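\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tX}{\widetilde{X}}

\title[Automorphism Groups of Non-K\"ahler Manifolds]
{Automorphism Groups of Non-K\"ahler Manifolds: Affine Varieties, Jordan Property and Tits Alternative}
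\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every normal affine variety \(W\) we attach a non-uniruled compact complex manifold \(X_W\) whose bimeromorphic class determines \(W\) and for which \(\Bim(X_W)\simeq\Aut(W)\). Hence the group of bimeromorphic selfmaps of a non-uniruled manifold can be infinite-dimensional, and it need not be Jordan. In the opposite direction, we prove the T-Jordan property and the Tits alternative for the biholomorphic automorphism groups of Kato manifolds of any dimension. Combined with the recent proof of the global spherical shell conjecture, this gives both properties for all compact complex surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Jordan Property}

A group is \emph{Jordan} if its finite subgroups have abelian subgroups of uniformly bounded index. For a connected compact complex manifold \(X\), let \(\Aut(X)\) and \(\Bim(X)\) be its groups of biholomorphic and of bimeromorphic selfmaps. We begin with a theorem of Prokhorov and Shramov.

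\begin{theorem}[{\cite[Theorem~1.8]{PS14}}]\label{thm:PS}
If \(X\) is projective and not uniruled, then \(\Bim(X)\) is Jordan.
\end{theorem}

For such \(X\), the group \(\Bim(X)\) is also finite-dimensional \cite{Han}. Theorem~\ref{thm:PS} has been extended to compact complex surfaces \cite{PS21}, to K\"ahler threefolds \cite{PS22,Gol}, and to compact complex \(n\)-folds of Kodaira dimension at least \(n-2\) \cite{Log}.

We show that both statements fail for general compact complex manifolds. The reason is that the bimeromorphic geometry of non-uniruled manifolds contains the biregular geometry of affine varieties. For an affine variety \(W\), which is always irreducible and over \(\C\), we write \(\Aut(W)\) for its group of algebraic automorphisms.

\begin{theorem}\label{thm:main}
For every normal affine variety \(W\) there is a compact complex manifold \(X_W\) of dimension \(\dim W+2\) with the following properties.
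\begin{enumerate}
\item All rational curves of \(X_W\) lie in one proper analytic subset.
\item For any two such varieties, the bimeromorphic maps \(X_W\dashrightarrow X_{W'}\) correspond bijectively to the isomorphisms \(W\to W'\), compatibly with composition. In particular,
\[
\Bim(X_W)\simeq\Aut(W).
\]
\item If \(W\) is smooth, then \(X_W\) can be chosen locally conformally K\"ahler (LCK).
\end{enumerate}
\end{theorem}

A \emph{Kato manifold} is a compact complex manifold of dimension \(n\geq2\) containing a \emph{global spherical shell}, that is, a copy of a neighbourhood of \(S^{2n-1}\subset\C^n\) with connected complement.

\begin{corollary}\label{cor:poly}
For every \(N\) there is a non-uniruled Kato manifold of dimension \(N+2\) whose group of bimeromorphic selfmaps is the group of all polynomial automorphisms of \(\C^N\).
\end{corollary}

\begin{corollary}\label{cor:nonjordan}
There is a non-uniruled compact LCK manifold \(X\) of dimension \(6\) such that \(\Bim(X)\) is not Jordan.
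\end{corollary}

The manifolds in Corollary~\ref{cor:poly} belong to a family studied by Istrati, Otiman and Pontecorvo \cite{IOP}, who determined their algebraic reductions and vector fields. What is new here is their bimeromorphic geometry.

Up to resolution, \(X_W\) compactifies \(S^\circ\times W\), where \(S^\circ\) is the complement of the curve in a half Inoue surface. The deck transformation of a cyclic covering multiplies vanishing orders along the boundary by roughly the golden ratio. A few applications of it therefore absorb the poles of any polynomial on \(W\), so all automorphisms of \(W\) extend meromorphically. Conversely, \(\C[W]\) is recovered as the ring of meromorphic functions with Moishezon polar divisors.

\subsection{T-Jordan Property and Tits Alternative}

Following Jia \cite{Jia}, a group is \emph{T-Jordan} if its torsion subgroups have abelian subgroups of uniformly bounded index. A group satisfies the \emph{Tits alternative} if each of its subgroups is virtually solvable or contains a non-abelian free group.

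\begin{conjecture}[{\cite[Conjecture~1.3]{Jia}}]\label{conj}
The group \(\Aut(X)\) is T-Jordan for every compact complex manifold \(X\).
\end{conjecture}

Both properties hold for \(\Aut(X)\) in Fujiki's class \(\mathcal C\) \cite[Theorems~1.4 and~1.9]{Jia}. For surfaces, Jia proved them with exceptions in class VII, and the Tits alternative was left open even for intermediate Kato surfaces. In higher dimension, the Jordan property is known for Hopf manifolds \cite{Sav}. The next theorem contrasts with Corollary~\ref{cor:poly}.

\begin{theorem}\label{thm:kato}
Let \(X\) be a Kato manifold, or a compact LCK manifold with potential of dimension at least \(3\), or a smooth modification of one of these. Then \(\Aut(X)\) is T-Jordan and satisfies the Tits alternative.
\end{theorem}

The global spherical shell (GSS) theorem states that every minimal surface of class VII with \(b_2>0\) is a Kato surface. Its proof appears in the recent preprints \cite{GSS,Li}.

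\begin{corollary}\label{cor:surfaces}
Granting the GSS theorem, the following hold.
\begin{enumerate}
\item For every smooth compact complex surface \(X\), the group \(\Aut(X)\) is T-Jordan and satisfies the Tits alternative.
\item If a compact complex manifold \(X\) has algebraic dimension \(a(X)\geq\dim X-2\), then \(\Aut(X)\) satisfies the Tits alternative.
\end{enumerate}
\end{corollary}

\subsection{Virtual Derived Length}

For a virtually solvable group \(G\), let \(\ell_{\mathrm{vir}}(G)\) be the least derived length of a solvable subgroup of finite index.

\begin{theorem}\label{thm:length}
Let \(X\) be a Kato manifold of dimension \(n\), and let \(G\leq\Aut(X)\) be virtually solvable. Then \(\ell_{\mathrm{vir}}(G)\leq n+2\). Granting the GSS theorem, the bound \(\ell_{\mathrm{vir}}(G)\leq4\) holds on every smooth compact complex surface.
\end{theorem}

\begin{remark}
We do not settle Conjecture~\ref{conj} in general. The finite groups behind Corollary~\ref{cor:nonjordan} are only shown to act bimeromorphically. The GSS theorem is used only in the two statements that mention it.
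\end{remark}

\section{Preliminaries}\label{sec:prelim}

A \emph{modification} is a proper bimeromorphic holomorphic map. We write \(\mathcal M(X)\) for the field of meromorphic functions on \(X\).

\begin{lemma}\label{lem:groups}
\hfill
\begin{enumerate}
\item A connected Lie group is T-Jordan and satisfies the Tits alternative.
\item The group \(\GL_r(\Z)\), and every finitely generated virtually abelian group, satisfies the Tits alternative and has torsion subgroups of bounded order.
\item The Tits alternative is closed under extensions. If \(N\lhd G\) is T-Jordan and the torsion subgroups of \(G/N\) have bounded order, then \(G\) is T-Jordan.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use \cite{Lee}, and apply \cite{Tits} to the adjoint representation. Part (2) follows from \cite{Tits} and Minkowski's lemma. Part (3) is \cite[Lemmas~2.2 and~2.6]{Jia}.
\end{proof}

Let \(X\) be a compact complex manifold of dimension at least \(2\), and let \(\tX\to X\) be a connected infinite cyclic covering with deck generator \(\gamma\). We always fix a proper continuous function \(h\colon\tX\to\mathbb R\) with \(h\circ\gamma=h-1\).

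\begin{definition}
A \emph{filling} of \(X\) consists of such a covering, an open set \(U\subset\tX\), a connected normal complex space \(V\) with a point \(o\), and holomorphic maps \(F\colon V\to V\) and \(q\colon U\to V\), such that:
\begin{enumerate}
\item[(F1)] \(\gamma(U)\subset U\), and \(\{h<-c\}\subset U\subset\{h<c\}\) for some \(c>0\);
\item[(F2)] \(q\circ\gamma=F\circ q\), \(F(o)=o\), and \(F^k\to o\) uniformly on \(V\);
\item[(F3)] \(q\) is bimeromorphic over \(V\setminus\{o\}\), and \(q^{-1}(K)\cap\{h\geq a\}\) is compact for every compact \(K\subset V\) and every \(a\in\mathbb R\);
\item[(F4)] \(C:=q^{-1}(o)\) is empty, or is a hypersurface whose irreducible components lie in finitely many \(\gamma\)-orbits.
\end{enumerate}
We put \(Y:=\bigcup_{k\in\Z}\gamma^k(C)\).
\end{definition}

By (F1) and (F2), \(q(z)\to o\) as \(h(z)\to-\infty\). By (F3), \(C\) is closed in \(\tX\), and \(q\) is a modification over \(V\setminus\{o\}\).

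We recall Kato's construction (see \cite{Kato}, \cite[Part~I]{Dl84} and \cite[\S1]{IOP}). Let \(B\subset\C^n\) be a ball centred at \(0\). Let \(\pi\colon\widehat B\to B\) be a smooth modification which is an isomorphism over \(B\setminus\{0\}\). Let \(\sigma\colon\overline B\to\widehat B\) be a holomorphic embedding such that \(F:=\pi\circ\sigma\) fixes \(0\). Gluing the two boundary spheres of \(\widehat B\setminus\sigma(B)\) by \(\sigma\circ\pi\) gives a Kato manifold \(X(\pi,\sigma)\) with fundamental group \(\Z\). Every Kato manifold is a modification of some \(X(\pi,\sigma)\).

\begin{lemma}\label{lem:filling}
Each manifold in Theorem~\ref{thm:kato} has a filling. For \(X(\pi,\sigma)\) one can take \((V,o)=(B,0)\), and then \(q\) is an isomorphism over \(B\setminus\{0\}\).
\end{lemma}

\begin{proof}
The universal covering of \(X(\pi,\sigma)\) is a chain of copies \(A_k\), \(k\in\Z\), of \(\widehat B\setminus\sigma(B)\), with \(\gamma(A_k)=A_{k+1}\). Put \(U=\bigcup_{k\geq0}A_k\) and \(q|_{A_k}=F^k\circ\pi\). Then (F1) is clear, and (F2) follows from the Schwarz lemma.

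Let \(B_k\to B\) be obtained by performing \(\pi\) successively \(k\) times, each time in the last chart \(\sigma(B)\). This map is an isomorphism over \(B\setminus\{0\}\). The set \(A_0\cup\dots\cup A_{k-1}\) is the complement in \(B_k\) of a ball with image \(F^k(B)\), and on this set \(q\) is the restriction of \(B_k\to B\). This gives (F3) and the last assertion. If \(\pi\) is an isomorphism, then \(C=\emptyset\). Otherwise \(\pi^{-1}(0)\) is a hypersurface, and the components of \(C\) are the strict transforms of its components together with their positive translates. This gives (F4).

Now let \(X\) be LCK with potential and \(\dim X\geq3\). By \cite{OV10,OV16}, some infinite cyclic covering carries a positive potential \(\rho\) with \(\rho\circ\gamma=\lambda\rho\), where \(0<\lambda<1\). Moreover, adding one point \(o\) at the end \(\rho\to0\) gives a normal Stein space to which \(\gamma\) extends. Take \(U=\{\rho<1\}\), \(V=U\cup\{o\}\), and let \(q\) be the inclusion.

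Finally, a filling pulls back along a smooth modification. Condition (F4) persists because the preimage of a hypersurface is a hypersurface, and the exceptional divisors of the covering form finitely many \(\gamma\)-orbits.
\end{proof}

\section{A Series of Kato Manifolds}\label{sec:series}

Fix \(N\geq0\), and write the points of \(\C^{N+2}\) as \((s,t,y)\) with \(y\in\C^N\). Put
\[
F(s,t,y)=(st,\;s,\;sy)=s\cdot(t,1,y).
\]
Thus \(F=\pi\circ\sigma\), where \(\pi\) is the blow-up of the origin and \(\sigma\) is a standard chart. For the norm \(\|(s,t,y)\|^2=4|s|^2+|t|^2+|y|^2\), we have \(\|F(p)\|^2\leq\frac12\|p\|^2\) whenever \(\|p\|\leq\frac12\). So Kato's construction applies to \(B=\{\|p\|<\frac12\}\). We call the resulting manifold \(X_N\), and use the filling of Lemma~\ref{lem:filling}.

On \(\{st\neq0\}\) we also use the coordinates \((s,t,x)\), where
\[
x=y/(st).
\]
There \(F\) is the automorphism \(f\times\id\), with \(f(s,t)=(st,s)\). Let
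\[
\Omega=\{(s,t)\in(\C^*)^2\mid f^k(s,t)\to0\},\qquad S^\circ=\Omega/\langle f\rangle .
\]
The following description is essentially contained in \cite{IOP}.

\begin{lemma}\label{lem:XN}
\hfill
\begin{enumerate}
\item The set \(Y\) is a hypersurface of \(\tX_N\) whose irreducible components are projective. Hence its image \(D\subset X_N\) is a Moishezon hypersurface.
\item There are meromorphic functions \(s,t,x_1,\dots,x_N\) on \(\tX_N\) which identify \(\tX_N\setminus Y\) with \(\Omega\times\C^N\), the map \(\gamma\) with \(f\times\id\), and \(U\setminus Y\) with \(B\setminus\{st=0\}\). In particular, \(X_N\setminus D=S^\circ\times\C^N\).
\item Every rational curve of \(X_N\) lies in \(D\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have \(F^{-k}(0)=\{st=0\}\) for all \(k\geq2\). So \(Y\cap U=q^{-1}\{st=0\}\), and the \(\gamma\)-invariant set \(Y\) is a hypersurface. Its components are the translates of the strict transform of \(\pi^{-1}(0)=\PP^{N+1}\).

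In the chart \(\sigma\), this divisor is \(\{s=0\}\). Since \(s\circ F=st\), its strict transform in the next chart is \(\{t=0\}\). Since \(t\circ F=s\), the following strict transform misses the chart. Hence \(\PP^{N+1}\) is blown up only twice.

(2) On \(\gamma^{-k}(U)\), consider the map \(F^{-k}\circ q\circ\gamma^k\). These maps agree on overlaps, and their components are meromorphic because \(F^{-1}\) is a monomial map. Now \(q\) maps \(U\setminus Y\) isomorphically onto \(B\setminus\{st=0\}\). So \(\tX_N\setminus Y\) is identified with the set of points of \(\{st\neq0\}\) whose \(F\)-orbit tends to \(0\). Since \(y=stx\) and \(x\) is \(F\)-invariant, this set is \(\Omega\times\C^N\).

(3) A rational curve lifts to a compact curve in \(\tX_N\), which we translate into \(U\). The map \(q\) is constant on this curve and injective outside \(C\). So the curve lies in \(C\).
\end{proof}

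The surface \(S:=X_0\) is the half Inoue surface with \(b_2=1\). It is a minimal surface of class VII with \(a(S)=0\), and \(D\) is a nodal rational curve \cite{Ino,Dl88}. Its automorphism group is finite by \cite{Pin}. We need the following more precise statement.

\begin{lemma}\label{lem:S}
The group \(\Bim(S)\) is trivial.
\end{lemma}

\begin{proof}
Since \(S\) is minimal and is neither rational nor ruled, \(\Bim(S)=\Aut(S)\) \cite[Proposition~3.5]{PS21}. This group preserves the only rational curve \(D\). So it suffices to show that \(S^\circ\) has no non-trivial automorphism.

Let \(\varepsilon=(1+\sqrt5)/2\) and \(\Lambda=\Z[\varepsilon]\), and write \(\lambda\mapsto\lambda'\) for Galois conjugation. Put
\[
s=e^{2\pi i\alpha},\quad t=e^{2\pi i\beta},\quad w=\varepsilon\alpha+\beta,\quad z=\varepsilon'\alpha+\beta .
\]
Then \(f\) lifts to \((w,z)\mapsto(\varepsilon w,\varepsilon'z)\), and \(\Omega\) corresponds to \(\operatorname{Im}w>0\). Thus \(S^\circ=(\mathbb H\times\C)/\Gamma\), where \(\Gamma=\Lambda\rtimes\langle f\rangle\) and \(\lambda\in\Lambda\) acts by \((w,z)\mapsto(w+\lambda,z+\lambda')\). Since \(\varepsilon-1\) is a unit, \(\Lambda=[\Gamma,\Gamma]\).

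An automorphism of \(S^\circ\) lifts to an automorphism \(u\) of \(\mathbb H\times\C\) normalising \(\Gamma\), hence \(\Lambda\). By Liouville's theorem,
\[
u(w,z)=(A(w),\;c(w)z+d(w)),\qquad A\in\Aut(\mathbb H).
\]
Since \(A\) normalises the translations by \(\Lambda\), we get \(A(w)=aw+b\) with \(a>0\) and \(a\Lambda=\Lambda\). So \(a\) is a power of \(\varepsilon\). Composing \(u\) with a power of \(f\), we may assume that \(a=1\).

Now \(u\) commutes with \(\Lambda\), because \(\Lambda\) acts faithfully on \(\mathbb H\). As \(\Lambda\) is dense in \(\mathbb R\), the function \(c\) is constant, and
\[
d(w+\lambda)-d(w)=(1-c)\lambda'\qquad(\lambda\in\Lambda).
\]
Hence the derivative of \(d\) is a constant \(\kappa\), with \(\kappa\lambda=(1-c)\lambda'\). Taking \(\lambda=1\) and \(\lambda=\varepsilon\) gives \(\kappa=0\) and \(c=1\). So \(u\) is the translation by a vector \((b,d)\).

The commutator of \(f\) and \(u\) is the translation by \(((\varepsilon-1)b,(\varepsilon'-1)d)\), and it belongs to \(\Gamma\), hence to \(\Lambda\). Since \(\varepsilon-1\) is a unit, \(u\in\Lambda\).
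\end{proof}

\section{Affine Varieties}\label{sec:affine}

Let \(W\subset\C^N\) be an irreducible closed algebraic subvariety, not necessarily normal. Define
\[
Z_W:=\overline{S^\circ\times W}\subset X_N .
\]
We use the following elementary fact. Suppose that a subset of the complement of a hypersurface is cut out by finitely many meromorphic functions which are holomorphic off that hypersurface. Then its closure is analytic. Indeed, locally the closure is a union of irreducible components of the zero set of the numerators.

Thus \(Z_W\) is an irreducible compact analytic set of dimension \(\dim W+2\). Let \(X_W\to Z_W\) be a resolution of singularities, obtained by blowing up the ambient manifold along smooth connected centres lying over the singular locus of \(Z_W\).

\begin{proposition}\label{prop:extend}
Let \(\varphi\colon W\to W'\) be an isomorphism between \(W\subset\C^N\) and \(W'\subset\C^{N'}\). Then \(\id\times\varphi\colon S^\circ\times W\to S^\circ\times W'\) extends to a bimeromorphic map \(Z_W\dashrightarrow Z_{W'}\).
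\end{proposition}

\begin{proof}
We mark the objects attached to \(X_{N'}\) with a prime. Let \(\Delta\subset\tX_N\times\tX_{N'}\) be the graph of \(\psi:=\id\times\varphi\colon\Omega\times W\to\Omega\times W'\). We first show that
\begin{equation}\label{eq:height}
h'\circ\psi-h\quad\text{is bounded on }\Omega\times W.
\end{equation}

Extend \(\varphi\) to a polynomial map \(\Phi\colon\C^N\to\C^{N'}\) of degree at most \(e\). The exponents of the monomial \((st)\circ f^a\) are consecutive Fibonacci numbers. So we may choose \(a\geq1\) such that this monomial is divisible by \((st)^{e+1}\). In the coordinates \((s,t,y)\), the map \(H:=(F')^a\circ(\id\times\Phi)\) is
\[
H(s,t,y)=\Bigl(f^a(s,t),\ \bigl((st)\circ f^a\bigr)\cdot\Phi\bigl(y/(st)\bigr)\Bigr).
\]
This is a polynomial map vanishing at the origin. Hence \(H(F^b(B))\subset B'\) for some \(b\). By Lemma~\ref{lem:XN}(2),
\[
(\gamma')^{a+b}(\psi(p))\in U'\qquad\text{for all }p\in U\cap(\Omega\times W).
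\]
Since \(\psi\circ\gamma=\gamma'\circ\psi\), condition (F1) now bounds \(h'\circ\psi-h\) from above. The same argument for \(\varphi^{-1}\) bounds it from below. This proves \eqref{eq:height}.

Off the hypersurface \((Y\times\tX_{N'})\cup(\tX_N\times Y')\), the set \(\Delta\) is cut out by the equations of \(W\) and by
\[
s'=s,\qquad t'=t,\qquad x'=\Phi(x).
\]
So its closure \(\overline\Delta\) is analytic. By \eqref{eq:height}, the family of translates \((\id\times(\gamma')^k)(\overline\Delta)\), \(k\in\Z\), is locally finite. Its union is therefore analytic. This union is the preimage of the closure of the graph of \(\id\times\varphi\) in \(Z_W\times Z_{W'}\). Hence that closure is a compact irreducible analytic set, and both of its projections are bimeromorphic.
\end{proof}

In particular, the bimeromorphic class of \(Z_W\) does not depend on the embedding of \(W\). Also, for each point \(w\in W\), the surface \(Z_{\{w\}}\subset Z_W\) is bimeromorphic to \(S\).

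\begin{lemma}\label{lem:field}
The functions \(x_1,\dots,x_N\) identify \(\C(W)\) with \(\mathcal M(Z_W)\). In particular, \(Z_W\) is not Moishezon.
\end{lemma}

\begin{proof}
The \(x_i\) are \(\gamma\)-invariant. They define a dominant meromorphic map from \(Z_W\) to the projective closure of \(W\), whose general fibre is the irreducible surface \(Z_{\{w\}}\). Since \(a(S)=0\), every meromorphic function on \(Z_W\) is constant on the general fibre. It therefore descends to a meromorphic, hence rational, function on the closure of \(W\).
\end{proof}

For a compact complex manifold \(X\), let \(\mathcal R(X)\) be the set of \(g\in\mathcal M(X)\) with the following property: on every compact manifold bimeromorphic to \(X\), each prime divisor along which \(g\) has a pole is Moishezon. By definition, bimeromorphic maps preserve \(\mathcal R\).

\begin{proposition}\label{prop:ring}
If \(W\) is normal, then \(\mathcal R(X_W)=\C[W]\).
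\end{proposition}

\begin{proof}
Let \(g\in\C[W]\), and let \(P\) be a polar prime divisor of \(g\) on a smooth model \(X'\). By Hironaka's Chow lemma \cite{Hir}, there is a smooth modification \(X''\) of \(X'\) such that \(X''\to Z_W\) is a projective morphism. Since \(g\) is holomorphic on \(Z_W\setminus D\), the strict transform of \(P\) maps into \(D\). It is thus projective over a subvariety of the Moishezon space \(D\). Hence \(P\) is Moishezon.

Conversely, let \(g\in\mathcal M(X_W)=\C(W)\) lie outside \(\C[W]\). By normality, \(g\) has a pole along a prime divisor \(Q\subset W\), and \(W\) is smooth at the general point of \(Q\). So \(g\) has a pole along the strict transform of \(Z_Q\) in \(X_W\). This divisor is not Moishezon, by Lemma~\ref{lem:field} applied to \(Q\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Lemma~\ref{lem:XN}(3), every rational curve of \(X_W\) lies over \(D\) or over the singular locus of \(Z_W\).

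(2) Proposition~\ref{prop:extend} assigns a bimeromorphic map \(\widehat\varphi\) to each isomorphism \(\varphi\). This assignment is injective and respects composition.

Let \(\Psi\colon X_W\dashrightarrow X_{W'}\) be bimeromorphic. By Proposition~\ref{prop:ring}, \(\Psi^*\) maps \(\C[W']\) onto \(\C[W]\), so it defines an isomorphism \(\varphi\colon W\to W'\). The selfmap \(\widehat\varphi^{\,-1}\circ\Psi\) fixes all the functions \(x_i\). It therefore restricts to a bimeromorphic selfmap of \(Z_{\{w\}}\) for general \(w\). This restriction is the identity by Lemma~\ref{lem:S}. Hence \(\Psi=\widehat\varphi\).

(3) A Kato manifold \(X(\pi,\sigma)\) is LCK when \(\pi\) is a sequence of blow-ups with smooth centres \cite{IOP}. So \(X_N\) is LCK. Also, the blow-up of an LCK manifold along a compact submanifold on which the Lee form is exact is again LCK \cite{OVV}.

If \(W\) is smooth, all centres in the resolution of \(Z_W\) lie over \(D\). The components of \(Y\) are compact, so the preimage of each centre in the cyclic covering has compact connected components. The covering is therefore trivial over the centre. The ambient manifolds have \(b_1=1\), so their Lee forms are exact on the centres. Thus \(X_W\) is a submanifold of an LCK manifold.
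\end{proof}

\section{Heisenberg Groups}\label{sec:heisenberg}

For Corollary~\ref{cor:nonjordan} we need an affine variety with a non-Jordan automorphism group. We include a proof, and claim no priority for this ingredient. It uses theta groups as in Zarhin \cite{Zar}, the device of Csik\'os, Pyber and Szab\'o \cite{CPS} of identifying different equivariant bundles, and the affine bundle tricks of Jouanolou \cite{Jou} and Danielewski \cite{Dan}.

\begin{lemma}\label{lem:heis}
There is a smooth affine fourfold \(W\) such that \(\Aut(W)\) contains a non-abelian group of order \(p^3\) for every prime \(p\).
\end{lemma}

\begin{proof}
Let \(E\) be an elliptic curve. We identify vector bundles on \(E\) with their total spaces, and write tensor products multiplicatively.

Let \(A_1,A_2\) be line bundles on \(E\). For a line bundle \(P\) of large degree, both \(A_1\oplus A_2\) and \(\OO\oplus A_1A_2\) surject onto \(P\), with kernel \(A_1A_2P^{-1}\). Extensions of vector bundles split on an affine variety. Hence, for every affine variety \(T\) over \(E\),
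\begin{equation}\label{eq:det}
T\times_E(A_1\oplus A_2)\simeq T\times_E(\OO\oplus A_1A_2).
\end{equation}

The complement of the diagonal in \(\PP^1\times\PP^1\) is affine and is an \(\mathbb A^1\)-bundle over \(\PP^1\). Pull it back by a finite map \(E\to\PP^1\). We get an affine surface \(J\to E\), which is a torsor under a line bundle \(M\). Set
\[
W=J\times_E(\OO\oplus M^{-1}).
\]

Let \(J_p\) and \(M_p\) be the pullbacks of \(J\) and \(M\) under multiplication by \(p\) on \(E\). The surface \(J_p\) is affine, and translations by \(E[p]\) lift to \(J_p\) and \(M_p\). Let \(L_p\) be a line bundle of degree \(p\). Its theta group contains a Heisenberg group \(H_p\) of order \(p^3\), which acts faithfully on \(L_p\) and covers the action of \(E[p]\) on \(E\) (see \cite{Zar}).

Torsors under line bundles are trivial over affine varieties. Together with \eqref{eq:det}, this gives
\begin{align*}
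W&\simeq J\times_E(M_p\oplus M_p^{-1}M^{-1})
 \simeq J\times_EJ_p\times_E(M_p^{-1}M^{-1})\\
 &\simeq J_p\times_E(M\oplus M_p^{-1}M^{-1})
 \simeq J_p\times_E(L_p\oplus L_p^{-1}M_p^{-1}).
\end{align*}
The group \(H_p\) acts faithfully on the last variety.
\end{proof}

\section{Manifolds with a Filling}\label{sec:aut}

In this section \(X\) is any manifold with a filling. As in Dloussky's work on surfaces \cite{Dl84}, we relate automorphisms to germs commuting with \(F\). We do not assume that \(Y\) is closed, and we use no normal form for \(F\).

Let \(\Aut_1(X)\) be the kernel of \(\Aut(X)\to\GL(H^1(X,\Z))\). Let \(\widetilde G\) be the group of all lifts of its elements to \(\tX\). Then \(\gamma\) is central in \(\widetilde G\), and \(\Aut_1(X)=\widetilde G/\langle\gamma\rangle\). Let \((\OO,\m)\) be the local ring of \(V\) at \(o\), and put \(\tau=F^*\colon\OO\to\OO\).

\begin{lemma}\label{lem:local}
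There are an integer \(m\geq0\) and a homomorphism \(\theta\colon\widetilde G\to\Z^m\rtimes\mathfrak S_m\) with \(\theta(\gamma)=(1,\dots,1)\), such that \(G_0:=\ker\theta\) acts faithfully on the \(\C\)-algebra \(\OO\) and commutes with \(\tau\).
\end{lemma}

\begin{proof}
Let \(\mathcal A\) be the ring of germs of holomorphic functions at the end \(h\to-\infty\). For \(g\in\widetilde G\), the function \(h\circ g-h\) is \(\gamma\)-invariant, hence bounded. So \(\widetilde G\) acts on \(\mathcal A\).

Let \(u\in\mathcal A\). For large \(k\), the function \(u\circ\gamma^k\) is holomorphic on \(U\). By (F3) and normality, it is the pullback of a holomorphic function on \(V\). In particular, \(u\) has a limit \(u(\infty)\) at the end. Using also local coordinates at \(o\), we obtain
\[
Y=\{z\in\tX\mid \text{for every }u\in\mathcal A,\ \ u(\gamma^kz)=u(\infty)\text{ for all large }k\}.
\]
Hence \(\widetilde G\) preserves \(Y\).

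By Baire's theorem, the prime divisors of \(\tX\) contained in \(Y\) are the translates of the components of \(C\). By (F4) they form finitely many \(\gamma\)-orbits, say \(m\). These orbits are free, because \(h\) is bounded above on \(C\). The group \(\widetilde G\) permutes these divisors and commutes with \(\gamma\). This defines \(\theta\), and its kernel \(G_0\) preserves \(C\).

By (F3), any neighbourhood of \(C\cup\{h\leq a\}\) contains the preimage of a neighbourhood of \(o\). Therefore \(q^*\) identifies \(\OO\) with the subring of \(\mathcal A\) of germs which extend holomorphically to a neighbourhood of \(C\cup\{h\leq a\}\) for some \(a\). This subring is \(G_0\)-invariant, and \(\gamma^*\) acts on it as \(\tau\).

Finally, if \(g\in G_0\) acts trivially on \(\OO\), then \(q\circ g=q\) near the end. Since \(q\) is generically injective, \(g=\id\).
\end{proof}

\begin{lemma}\label{lem:derivations}
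The space \(\mathfrak d\) of \(\C\)-derivations of the completion \(\widehat\OO\) that commute with \(\tau\) is finite-dimensional.
\end{lemma}

\begin{proof}
Let \(z_1,\dots,z_r\) generate \(\m\). Derivations of \(\widehat\OO\) are determined by their values on the \(z_i\), so they form a noetherian \(\widehat\OO\)-module.

We first note that a derivation \(\eta\) with \(\eta\circ\tau^k=0\) is zero. Indeed, \(F^k\) is generically a local isomorphism by (F2) and (F3). So there is a non-zero \(b\in\OO\) such that each \(b\,dz_i\) is an \(\OO\)-linear combination of the \(d(\tau^kz_j)\). Then \(b\,\eta(z_i)=0\), and \(b\) is not a zero divisor in \(\widehat\OO\).

Choose \(\delta_1,\dots,\delta_l\in\mathfrak d\) generating the \(\widehat\OO\)-module spanned by \(\mathfrak d\). We claim that they span \(\mathfrak d\) over \(\C\). Let \(\delta=\sum a_i\delta_i\in\mathfrak d\). After subtracting a constant linear combination, we may assume that \(a_i\in\widehat\m\), and we must show that \(\delta=0\). For every \(k\),
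\[
\delta\circ\tau^k=\tau^k\circ\delta=\Bigl(\sum_i\tau^k(a_i)\,\delta_i\Bigr)\circ\tau^k .
\]
By the previous paragraph, \(\delta=\sum_i\tau^k(a_i)\,\delta_i\).

Fix \(j\). Since \(F^k\to o\) uniformly, the operators \(\tau^k\) tend to \(0\) on the finite-dimensional space \(\m/\m^j\). Letting \(k\to\infty\), we find that \(\delta(\widehat\OO)\subset\widehat\m^j\). As \(j\) is arbitrary, \(\delta=0\).
\end{proof}

\begin{proposition}\label{prop:structure}
For large \(j\), the group \(G_0\) acts faithfully on \(\OO/\m^j\). Its image \(N_0\) in \(\Aut_1(X)\) is a normal subgroup which embeds in a connected Lie group, and \(\Aut_1(X)/N_0\) is finitely generated and virtually abelian.
\end{proposition}

\begin{proof}
The subspaces \(\mathfrak d_j=\{\delta\in\mathfrak d\mid\delta(\widehat\OO)\subset\widehat\m^j\}\) decrease and have zero intersection. By Lemma~\ref{lem:derivations}, \(\mathfrak d_j=0\) for some \(j\geq2\).

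Suppose that \(g\in G_0\) acts trivially on \(\OO/\m^j\). Then \((g^*-1)\m^i\subset\m^{i+j-1}\) for all \(i\geq1\). So the series \(\log g^*\) converges to a derivation of \(\widehat\OO\), which lies in \(\mathfrak d_j\). Hence \(g^*=1\), and \(g=\id\) by Lemma~\ref{lem:local}.

The quotient \(\Aut_1(X)/N_0\) embeds in \((\Z^m\rtimes\mathfrak S_m)/\langle(1,\dots,1)\rangle\), so it is finitely generated and virtually abelian.

If \(m\geq1\), then \(G_0\cap\langle\gamma\rangle\) is trivial, and \(N_0\simeq G_0\) embeds in \(\GL(\OO/\m^j)\). If \(m=0\), then \(\gamma\in G_0\), so \(\tau\) is invertible. Let \(H\) be the centraliser of \(\tau\) in \(\GL(\OO/\m^j)\). It is connected, being the group of units of a finite-dimensional \(\C\)-algebra. Since \(|\det\tau|<1\), the central subgroup \(\langle\tau\rangle\) is discrete. Thus \(N_0=G_0/\langle\gamma\rangle\) embeds in the connected Lie group \(H/\langle\tau\rangle\).
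\end{proof}

\section{Summary}\label{sec:summary}

Theorem~\ref{thm:main} was proved in Section~\ref{sec:affine}. Corollary~\ref{cor:poly} is the case \(W=\C^N\), where \(X_W=X_N\). For Corollary~\ref{cor:nonjordan}, apply Theorem~\ref{thm:main} to the fourfold of Lemma~\ref{lem:heis}, and note that every abelian subgroup of \(H_p\) has index at least \(p\).

Theorem~\ref{thm:kato} follows from Lemma~\ref{lem:filling} and Proposition~\ref{prop:structure}, by applying Lemma~\ref{lem:groups} to the series \(N_0\lhd\Aut_1(X)\lhd\Aut(X)\).

\begin{proof}[Proof of Corollary~\ref{cor:surfaces}]
(1) By \cite[Proposition~1.5 and Theorem~1.10]{Jia}, we may assume that \(X\) is of class VII. Then \(\Aut(X)\) embeds in the automorphism group of the minimal model, so we may also assume that \(X\) is minimal. The same references cover the case \(b_2=0\). If \(b_2>0\), then \(X\) is a Kato surface by the GSS theorem, and Theorem~\ref{thm:kato} applies.

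(2) The fibres of the algebraic reduction define a meromorphic map from its projective base to the Barlet space of \(X\). Let \(T\) be the image. It is an irreducible compact Moishezon space. An automorphism of \(X\) sends a general fibre to a general fibre, so \(\Aut(X)\) acts biholomorphically on \(T\). The group \(\Aut(T)\) satisfies the Tits alternative by \cite[Theorem~1.9]{Jia}.

The kernel of the action on \(T\) is a Lie group acting fibrewise on the universal family. By \cite[Proposition~3.2]{Jia}, it acts faithfully on the union of finitely many very general fibres. These are irreducible of dimension at most \(2\), and their automorphisms lift to their minimal resolutions. We conclude by (1) and Lemma~\ref{lem:groups}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Since \(b_1(X)=1\), we may pass to a subgroup of finite index and assume that \(G\leq\Aut_1(X)\). By Proposition~\ref{prop:structure}, we may further assume that \(G/K\) is finitely generated and abelian, where \(K=G\cap N_0\).

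The preimage of \(K\) in \(G_0\) is linear and virtually solvable. By the Lie--Kolchin theorem, it has a subgroup of finite index whose commutator subgroup is nilpotent. Here \(V\) is a ball, so \(G_0\) is a group of germs of biholomorphisms of \((\C^n,0)\). Nilpotent groups of such germs have derived length at most \(n\) \cite{MR}.

Hence \(K\) has a subgroup \(K'\) of finite index and derived length at most \(n+1\). By \cite{KM}, such a subgroup can be chosen characteristic in \(K\). Then \(G/K'\) has a finite normal subgroup with finitely generated abelian quotient, so it is virtually abelian. Therefore \(\ell_{\mathrm{vir}}(G)\leq n+2\).

The statement on surfaces follows from the case \(n=2\) and \cite[Theorem~1.11]{Jia}, by the reduction used for Corollary~\ref{cor:surfaces}(1).
\end{proof}

\end{document}
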